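\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\tr}{^{\mathsf T}}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof of the strong Erd\H{o}s-Hajnal property for pivot-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
We give a short proof of Davies's theorem that graphs with a forbidden pivot-minor have two linear-sized vertex sets that are complete or anticomplete to each other. The proof uses only R\"odl's theorem and linear algebra over the binary field. It treats sparse and dense graphs together, and needs no theorem on induced subdivisions.
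\end{abstract}

\section{Introduction}\label{sec:intro}

Two disjoint vertex sets of a graph are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. In either case they form a \emph{pure pair}. A class of graphs has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $\epsilon>0$, each member with $n\ge 2$ vertices has a pure pair of sets of size at least $\epsilon n$.

Chudnovsky and Oum~\cite{CO} established this property for graphs with a forbidden vertex-minor. Kim and Oum~\cite{KO} established it for graphs with a forbidden cycle as a pivot-minor, and conjectured that any forbidden pivot-minor suffices. Davies~\cite{Davies} proved their conjecture, and we give a simpler proof of his theorem.

\begin{theorem}[Davies~\cite{Davies}]\label{main}
Let $H$ be a graph. There is an $\epsilon>0$ such that, if $G$ has $n\ge 2$ vertices and $H$ is not a pivot-minor of $G$, then $G$ has a pure pair $A,B$ with $|A|,|B|\ge\epsilon n$.
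\end{theorem}

By a standard argument~\cite{APPRS}, this gives the pivot-minor analogue of the Erd\H{o}s-Hajnal conjecture~\cite{EH}.

\begin{corollary}
For each graph $H$ there is a $c>0$ such that all $n$-vertex graphs without $H$ as a pivot-minor have a clique or an independent set of size at least $n^c$.
\end{corollary}

R\"odl's theorem~\cite{Rodl} reduces Theorem~\ref{main} to a sparse case and a dense case. For the dense case, Davies applies the main theorem of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS} on induced subdivisions. For the sparse case, he extends the proof of that theorem so as to control parities. Both proofs divide further according to whether balls of bounded radius can be large, and much of their work goes into keeping the paths of a subdivision anticomplete to each other.

We allow the unwanted edges, and cancel their effect modulo $2$. Our starting point is a family of pairwise anticomplete connected sets with linearly many common neighbours. Once a few of these neighbours are fixed, many of the connected sets act on them in the same way under pivoting, so a side effect can be undone by causing it twice. The interference that remains is triangular, and can be dealt with greedily. The sparse and dense cases differ only in the diagonal of a matrix. We do not recover Davies's additional theorem on induced fuzzy odd subdivisions.

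Several ingredients are borrowed. Lemmas~\ref{race} and~\ref{cover}, which supply the connected sets, are the case of stars in an argument of Liebenau, Pilipczuk, Seymour, and Spirkl~\cite{LPSS} (see also~\cite[5.2]{CSSS}). Lemma~\ref{lift} is a known correspondence between symmetric and alternating matrices in characteristic two (see~\cite{GM,DZ}), and its extra vertex plays the part of the dominating vertex in~\cite[Lemmas 2.3 and 2.4]{Davies}. The first case of Lemma~\ref{universal} ends as in~\cite[Lemma 2.1]{Davies}. Triangular interference has also been removed by local operations in~\cite{DaviesChi,GKMW}. We include proofs of everything we need from these sources.

Section~\ref{sec:pivot} describes a configuration from which every small graph can be obtained. Section~\ref{sec:coherence} applies R\"odl's theorem and finds the connected sets, and Section~\ref{sec:brooms} finds the configuration.

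\section{Pivot-minors and matrices}\label{sec:pivot}

All vectors and matrices are over $\FF$. We write $[k]=\{1,\ldots,k\}$, and $a\odot b=ab\tr+ba\tr$ for column vectors $a,b$.

Let $uv$ be an edge of a graph $G$, and let $a,b$ be the indicator vectors of the neighbourhoods of $u,v$ in $V(G)\setminus\{u,v\}$. To \emph{pivot} $uv$ is to add $a\odot b$ to the adjacency matrix of $G-\{u,v\}$ and exchange the labels of $u$ and $v$. The \emph{pivot-minors} of $G$ are, up to isomorphism, the graphs reachable from $G$ by pivots and vertex deletions.

Let $M$ be a symmetric matrix indexed by a set $V$. We write $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and $M[X]=M[X,X]$. In the \emph{graph of $M$}, distinct $u,v\in V$ are adjacent when $M_{uv}=1$. We call $v$ \emph{looped} when $M_{vv}=1$, although loops are not part of this graph. A set $S\subseteq V$ is \emph{nonsingular} if $M[S]$ is invertible; this includes the empty set. \emph{Eliminating} such a set replaces $M$ by the Schur complement
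\[
M/S=M[R]+M[R,S]\,M[S]^{-1}M[S,R],\qquad\text{where } R=V\setminus S.
\]
If $S'\subseteq S$ are both nonsingular, then $S\setminus S'$ is nonsingular in $M/S'$ and $M/S=(M/S')/(S\setminus S')$. This is Gaussian elimination performed in two stages.

A \emph{reduction} of $M$ is a matrix obtained from it by eliminations and vertex deletions. We call $M$ \emph{$h$-universal} if every $h$-vertex graph is isomorphic to the graph of a reduction of $M$.

To return to pivot-minors, take the graph of $M$, complement the edges among the looped vertices, and add a vertex $\infty$ adjacent to exactly the looped vertices. Call the resulting graph $\widehat M$.

\begin{lemma}\label{lift}
If $N$ is a reduction of $M$, then $\widehat N$ is a pivot-minor of $\widehat M$.
\end{lemma}

\begin{proof}
Deletions are clear. A nonempty nonsingular set contains a looped vertex or two adjacent unlooped vertices, so it suffices to consider eliminating a set $S$ of one of these two kinds. Let $R=V\setminus S$ and let $\lambda$ be the diagonal of $M[R]$. The adjacency matrix of $\widehat M$ on $R$ is $M[R]+\lambda\lambda\tr$.

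Suppose that $S=\{v\}$ with $v$ looped, and put $a=M[R,v]$. Then $M/S=M[R]+aa\tr$ has diagonal $\lambda+a$. In $\widehat M$, the neighbourhoods of $\infty$ and $v$ in $R$ are $\lambda$ and $\lambda+a$. After pivoting $\infty v$, the neighbourhood of $\infty$ in $R$ is $\lambda+a$, and the adjacency matrix on $R$ is
\[
M[R]+\lambda\lambda\tr+\lambda\odot(\lambda+a)=M/S+(\lambda+a)(\lambda+a)\tr.
\]
Deleting $v$ therefore leaves $\widehat{M/S}$.

Suppose that $S=\{u,v\}$ with $u,v$ adjacent and unlooped. Then $M/S=M[R]+M[R,u]\odot M[R,v]$ has diagonal $\lambda$. As $u$ and $v$ have the same neighbours in $\widehat M$ as in $M$, pivoting $uv$ and deleting $u,v$ leaves $\widehat{M/S}$.
\end{proof}

\begin{lemma}\label{transfer}
For each graph $H$ there is an $h\ge2$ such that $H$ is a pivot-minor of $\widehat M$ whenever $M$ is $h$-universal.
\end{lemma}

\begin{proof}
We may assume that $H$ has a vertex. Let $K$ be the disjoint union of $H$ and its complement. Form $K'$ by substituting a copy of $K$ for each vertex of $K$, and put $h=|V(K')|$. Let $N$ be a reduction of $M$ with graph $K'$. Either one of the substituted copies has no looped vertex, or we can pick a looped vertex from each. So $\widehat N$ contains $K$ or its complement as an induced subgraph, and both contain $H$. Now apply Lemma~\ref{lift}.
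\end{proof}

Next we eliminate paths. Fix $d\in\{0,1\}$. For the rest of this section, a \emph{path} is an induced path in the graph of $M$ whose vertices all have diagonal entry $d$. Let $\theta_\ell$ be the determinant of the matrix of an $\ell$-vertex path. Then $\theta_\ell=d\theta_{\ell-1}+\theta_{\ell-2}$, with $\theta_{-1}=0$ and $\theta_0=1$, and so
\[
\theta_\ell=0\quad\text{if and only if}\quad \ell\equiv-1\pmod{d+2}.
\]
For a path $Q=q_1\cdots q_\ell$ and a vertex $v$ outside it, let
\[
\sigma_Q(v)=\sum_{j=1}^{\ell}\theta_{\ell-j}M_{q_jv}.
\]

\begin{lemma}\label{path}
Let $Q=q_1\cdots q_\ell$ be a path.
\begin{enumerate}
\item[(i)] If $Q$ is nonsingular, then the $(i,j)$ entry of $M[Q]^{-1}$ is $\theta_{i-1}\theta_{\ell-j}$ for $i\le j$. In particular, if $u,v\notin Q$ and $q_1$ is the unique neighbour of $u$ in $Q$, then eliminating $Q$ adds $\sigma_Q(v)$ to $M_{uv}$.
\item[(ii)] If $Q$ is singular, then $Q-q_1$ is nonsingular. After it is eliminated, $q_1$ is unlooped and the $(q_1,v)$ entry is $\sigma_Q(v)$ for each $v\notin Q$.
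\end{enumerate}
\end{lemma}

\begin{proof}
Deleting row $j$ and column $i$ of $M[Q]$ leaves a block triangular matrix whose diagonal blocks have determinants $\theta_{i-1}$, $1$ and $\theta_{\ell-j}$. This gives (i). For (ii), the case $\ell=1$ is immediate. Otherwise $\theta_{\ell-1}=1$, and by (i), eliminating $Q-q_1$ turns the $(q_1,v)$ entry into $M_{q_1v}+\sigma_{Q-q_1}(v)$. This is $\sigma_Q(v)$ if $v\notin Q$, and is $d+\theta_{\ell-2}=\theta_\ell=0$ if $v=q_1$.
\end{proof}

Let $W$ be a set of $h$ vertices. For a path $Q$ avoiding $W$, write $g(Q)=(\sigma_Q(w):w\in W)$. A \emph{$W$-broom} consists of paths $Q_0,\ldots,Q_h$ avoiding $W$ such that
\begin{itemize}
\item they begin with a common nonempty path, called the \emph{handle},
\item their lengths are congruent modulo $d+2$, and
\item the vectors $g(Q_i)+g(Q_0)$, for $i\in[h]$, form a basis of $\FF^W$.
\end{itemize}
Beyond the handle, the paths may meet and have edges between them. They are all singular or all nonsingular, and we describe the broom in the same way. Given an ordered set $U=\{u_1,u_2,\ldots\}$ disjoint from a broom, we say that the broom is \emph{attached to $u_s$} if
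\begin{itemize}
\item only its handle has neighbours in $U$,
\item its first vertex is the unique neighbour of $u_s$ in the broom, and
\item it contains no neighbour of $u_t$ for any $t>s$.
\end{itemize}
Thus $u_1,\ldots,u_{s-1}$ may have arbitrary neighbours in the handle.

From now on, let $m=\binom h2$ and $j^*=2m+1-j$. The following lemma is the main step.

\begin{lemma}\label{universal}
For each $h\ge2$ there is a $k$ with the following property. Let $M$ be a symmetric matrix with disjoint vertex sets $W$, $U=\{u_1,\ldots,u_{2m}\}$ and $A_1,\ldots,A_k$ such that
\begin{enumerate}
\item[(a)] $|W|=h$, and $W$ is anticomplete to $U$,
\item[(b)] the edges within $U$ are exactly $u_ju_{j^*}$ for $j\in[m]$, and $u_{m+1},\ldots,u_{2m}$ are unlooped,
\item[(c)] $A_1,\ldots,A_k$ are pairwise anticomplete, and each contains a $W$-broom attached to $u_s$ for every $s\in[2m]$, and
\item[(d)] these brooms are all nonsingular or all singular.
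\end{enumerate}
Then $M$ is $h$-universal.
\end{lemma}

\begin{proof}
Delete all other vertices, and let $T=W\cup U$. For a path $Q$ of a broom, let $Q^\circ$ be $Q$ if $Q$ is nonsingular, and $Q$ without its first vertex otherwise. Let $E(Q)$ be the matrix added to $M[T]$ when $Q^\circ$ is eliminated.

For each $A_i$, list $E(Q)$ and $(\sigma_Q(v):v\in T)$ for the $2m(h+1)$ paths of its brooms, in order. The number of possible lists is bounded in terms of $h$. So if $k$ is large enough, we may keep $4mh$ of the sets $A_i$, all with the same list. We call corresponding paths in these sets \emph{copies} of each other. An elimination inside $A_i$ changes only $M[T\cup A_i]$. Each use of a path below takes a copy from a set not used before, and so adds exactly $E(Q)$ to $M[T]$.

\medskip\noindent\emph{Case 1: the brooms are nonsingular.}
Let $Q_0,\ldots,Q_h$ be the broom attached to $u_s$. Eliminating copies of $Q_i$ and $Q_0$ adds $E(Q_i)+E(Q_0)$ to $M[T]$. By Lemma~\ref{path}(i), $M[Q_i]^{-1}$ and $M[Q_0]^{-1}$ agree on the handle, so $M[U]$ is unchanged. The columns $M[W,u_t]$ with $t>s$ are also unchanged, while $g(Q_i)+g(Q_0)$ is added to $M[W,u_s]$. Hence at most $h$ such steps give $u_s$ any neighbourhood we like in $W$. Taking $s=2m,\ldots,1$ in turn, we can prescribe all of $M[W,U]$, using at most $4mh$ copies.

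For the $j$th pair $\{w,w'\}$ of vertices of $W$, make $w$ the unique neighbour of $u_j$ in $W$, and $w'$ the unique neighbour of $u_{j^*}$ in $W$. By (b), the set $\{u_j,u_{j^*}\}$ is nonsingular, and eliminating it changes the adjacency of $w,w'$ and of no other pair. So we can obtain every graph on $W$.

\medskip\noindent\emph{Case 2: the brooms are singular.}
For each $s\in[2m]$ we shall choose one path $Q$ of the broom attached to $u_s$; write $g_s=g(Q)$. Eliminate $Q^\circ$ in two copies of $Q$, so that the two additions of $E(Q)$ cancel. Let $y_s$ be the first vertex of one of the two copies, and let $Y=\{y_1,\ldots,y_{2m}\}$.

By Lemma~\ref{path}(ii), we now have $M[Y]=0$ and $M[W,y_s]=g_s$, and the $(s,t)$ entry of $L=M[Y,U]$ is $\sigma_Q(u_t)$. As the broom is attached to $u_s$, this entry is $1$ for $t=s$ and $0$ for $t>s$. It is determined by the handle and the length of $Q$ modulo $d+2$. So $L$ is lower triangular with unit diagonal, and does not depend on our choices. Put $\Gamma=(L^{-1})\tr M[U]L^{-1}$. Then
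\[
M[U\cup Y]=\begin{pmatrix}M[U]&L\tr\\ L&0\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}0&L^{-1}\\ (L^{-1})\tr&\Gamma\end{pmatrix}.
\]
By (a), eliminating $U\cup Y$ therefore adds $\sum_{s,t}\Gamma_{st}g_sg_t\tr$ to $M[W]$.

By (b), the $(s,t)$ entry of $M[U]$ is $1$ when $s+t=2m+1$ and $0$ when $s+t>2m+1$. The symmetric matrix $\Gamma$ has the same property, because $L^{-1}$ is lower triangular with unit diagonal. So the matrix we obtain on $W$ is
\begin{equation}\label{final}
M[W]+\sum_{s,t\le m}\Gamma_{st}g_sg_t\tr+\sum_{j=1}^m\psi_j\odot g_{j^*},
\qquad\text{where }\psi_j=g_j+\sum_{s<j}\Gamma_{sj^*}g_s.
\end{equation}

Let $\Lambda$ be the $m$-dimensional space of symmetric matrices on $W$ with zero diagonal. For $j=1,\ldots,m$ in turn, we fix $g_j$ and two candidates for $g_{j^*}$, with sum $b_j$, so that $\psi_1\odot b_1,\ldots,\psi_j\odot b_j$ are linearly independent. To see that this is possible, note that the possible values of $b_j$ span $\FF^W$, by the definition of a broom. So do the possible values of $\psi_j$, since their differences do. By bilinearity, the possible values of $\psi_j\odot b_j$ span $\Lambda$, and one of them is outside the span of the previous $j-1$ matrices.

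Switching between the two candidates for $g_{j^*}$ adds $\psi_j\odot b_j$ to~\eqref{final}. These $m$ matrices form a basis of $\Lambda$, so again we can obtain every graph on $W$.
\end{proof}

\section{Coherence}\label{sec:coherence}

Following~\cite{CSSS}, with a minor change, we call a graph $F$ with $n\ge1$ vertices \emph{$\epsilon$-coherent} if
\begin{itemize}
\item every closed neighbourhood has at most $\epsilon n$ vertices, and
\item there is an edge between any two disjoint sets of size at least $\epsilon n$.
\end{itemize}
In particular $\epsilon n\ge1$. Let $M_d(F)$ be the adjacency matrix of $F$ with every diagonal entry replaced by $d$. The next theorem handles the sparse case with $d=0$ and the dense case with $d=1$.

\begin{theorem}\label{coherent}
For each $h\ge2$ there is an $\epsilon>0$ such that $M_d(F)$ is $h$-universal for every $\epsilon$-coherent graph $F$ and each $d\in\{0,1\}$.
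\end{theorem}

We use R\"odl's theorem in its usual maximum degree form.

\begin{theorem}[R\"odl~\cite{Rodl}]\label{rodl}
Given a graph $H$ and $\eta>0$, there is a $\delta>0$ such that every graph $G$ with no induced copy of $H$ has a set $X$ of at least $\delta|V(G)|$ vertices for which $G[X]$ or its complement has maximum degree less than $\eta|X|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} assuming Theorem~\ref{coherent}]
Take $h$ from Lemma~\ref{transfer}, then $\epsilon_0\le1$ from Theorem~\ref{coherent}, and then $\delta$ from Theorem~\ref{rodl} with $\eta=\epsilon_0/4$. Put $\epsilon=\eta\delta$. We may assume that $\epsilon n>1$, as otherwise any two vertices give the required pair.

Since $G$ has no induced copy of $H$, Theorem~\ref{rodl} gives a set $X$ with $|X|\ge\delta n$. Let $F_0$ be $G[X]$ or its complement, chosen to have maximum degree less than $\eta|X|$, and let $d=0$ or $d=1$ respectively. As $\eta|X|>1$, closed neighbourhoods in $F_0$ have size at most $\epsilon_0|X|/2$. Obtain $F$ from $F_0$ by deleting the closed neighbourhood of one vertex $v$. Then $|V(F)|\ge|X|/2$, so $F$ satisfies the first condition of $\epsilon_0$-coherence.

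For either value of $d$, the graph $\widehat{M_d(F)}$ is $G[V(F)\cup\{v\}]$, with $v$ as $\infty$. By Lemma~\ref{transfer}, $M_d(F)$ is not $h$-universal, so $F$ is not $\epsilon_0$-coherent. Hence $F$ has two anticomplete sets of size at least $\epsilon_0|X|/2\ge\epsilon n$, and they form a pure pair in $G$.
\end{proof}

For the rest of the paper, $F$ is an $\epsilon$-coherent graph with $n$ vertices. A set $A$ \emph{covers} a set $X$ if they are disjoint and each vertex of $X$ has a neighbour in $A$. We shall use the following observation three times.

\begin{lemma}\label{race}
Let $C,X_1,\ldots,X_p$ be disjoint vertex sets with $p\ge1$ and $|X_i|\ge3\epsilon n$ for all $i$. Suppose that $C$ is linearly ordered, and that $C$ covers $X_1$ or $|C|\ge\epsilon n$. Then there are sets $X_i'\subseteq X_i$ with $|X_i'|\ge|X_i|/3$, and an initial segment of $C$ that covers one of them and is anticomplete to the others.
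\end{lemma}

\begin{proof}
Under either assumption, at least a third of $X_1$ has a neighbour in $C$. Let $B$ be the shortest initial segment such that at least a third of some $X_j$ has a neighbour in $B$. For each $i$, the last vertex of $B$ has at most $\epsilon n\le|X_i|/3$ neighbours, so at least a third of $X_i$ has no neighbour in $B$.
\end{proof}

We give each connected vertex set a fixed ordering in which all nonempty initial segments are connected. A \emph{$k$-cover} of $X$ is a family of $k$ pairwise anticomplete connected sets, each covering $X$.

\begin{lemma}\label{cover}
Let $k\ge1$ and $\delta=2^{-k-1}3^{-2^k}$. If $\epsilon\le\delta$, then some set of at least $\delta n$ vertices has a $k$-cover.
\end{lemma}

\begin{proof}
We maintain disjoint sets $X_1,\ldots,X_p$ and a $k_i$-cover of each $X_i$, whose members are anticomplete to every other $X_j$, such that $\sum_i2^{k_i}\ge2^k$. Begin with $p=2^k$ sets of size at least $2^{-k-1}n$ and all $k_i=0$. Each step will decrease $p$ by one and shrink the remaining sets by a factor of at most three, so their sizes stay at least $3\delta n\ge3\epsilon n$. When $p=1$ we have $k_1\ge k$, as required.

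Suppose that $p\ge2$ and that $k_p$ is the smallest of the $k_i$. Some component $C$ of $F[X_p]$ has at least $\epsilon n$ vertices, since otherwise a union of components would have size between $\epsilon n$ and $2\epsilon n$ and be anticomplete to the rest of $X_p$. Apply Lemma~\ref{race} to $C,X_1,\ldots,X_{p-1}$, obtaining a connected set $B\subseteq X_p$ that covers some $X_j'$ and is anticomplete to the other $X_i'$. Discard $X_p$ and its cover, replace each remaining $X_i$ by $X_i'$, and add $B$ to the cover of $X_j'$. As $2^{k_j+1}\ge2^{k_j}+2^{k_p}$, all the conditions are preserved.
\end{proof}

If a connected set $A$ covers $\{x,y\}$, we write $x<_Ay$ when the first neighbour of $x$ in $A$ comes strictly before the first neighbour of $y$. For sets, $X<_AY$ means that $x<_Ay$ for all $x\in X$ and $y\in Y$.

\begin{lemma}\label{sort}
Let $k,r\ge1$ and $\gamma=3^{-kr}/(2r)$. Let $\mathcal A$ be a $k$-cover of $X$, where $\gamma|X|\ge\epsilon n$. Then there are sets $X_1,\ldots,X_r\subseteq X$ of size at least $\gamma|X|$ such that $X_1<_A\cdots<_AX_r$ for at least $k/r!$ members $A$ of $\mathcal A$.
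\end{lemma}

\begin{proof}
Begin with $r$ disjoint subsets of $X$ of size at least $|X|/(2r)$. For each $A\in\mathcal A$ and each pair of these subsets in turn, use Lemma~\ref{race} with $C=A$ to shrink the two so that one precedes the other in $<_A$. Each subset is shrunk $k(r-1)$ times, so its size stays at least $3\gamma|X|\ge3\epsilon n$. Now every $A$ orders the $r$ subsets linearly, and we take the most frequent order.
\end{proof}

\section{Finding brooms}\label{sec:brooms}

It remains to find the configuration of Lemma~\ref{universal} in a reduction of $M=M_d(F)$. The brooms come from shortest paths.

\begin{lemma}\label{broom}
Let $A$ be a connected set, and let $w_1<_A\cdots<_Aw_{3h+1}<_Ax$. Then, for some $h$-element set $W\subseteq\{w_1,\ldots,w_{3h+1}\}$, there is a $W$-broom in $A$ such that
\begin{itemize}
\item if $w_{3h+1}<_Ay$, then all neighbours of $y$ in the broom are in its handle,
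\item its first vertex is the unique neighbour of $x$ in the broom, and
\item if $x<_Ay$, then $y$ has no neighbour in the broom.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_0=\{w_1,\ldots,w_{3h+1}\}$, and let $B$ be the initial segment of $A$ ending at the first neighbour of $w_{3h+1}$. The columns $M[W_0,a]$ with $a\in B$ span $\FF^{W_0}$, since the first neighbours of $w_1,\ldots,w_{3h+1}$ give a triangular matrix with unit diagonal.

Let $p$ be the first neighbour of $x$ in $A$. Within the initial segment ending at $p$, take a shortest path from $p$ to $B$, and remove its last vertex to obtain a path $P$. Only the last vertex of $P$ has neighbours in $B$. For $a\in B$, let $Q_a$ be a shortest path from $p$ to $a$ in $F[V(P)\cup B]$. Each $Q_a$ is induced and begins with $P$, and any broom formed from these paths, with handle $P$, has the three required properties.

Write $(\sigma_{Q_a}(w):w\in W_0)=c_a+b_a$, where $c_a$ collects the terms from vertices of $P$ and $b_a$ those from vertices of $B$. Then $c_a$ depends only on the length of $Q_a$ modulo $d+2$. Also, $b_a$ is $M[W_0,a]$ plus a sum of columns $M[W_0,a']$ with $a'\in B$ and $Q_{a'}$ shorter than $Q_a$. So the vectors $b_a$ span $\FF^{W_0}$ too. Choose $3h+1$ of them forming a basis. As $d+2\le3$, some $h+1$ of these, say $b_{a_0},\ldots,b_{a_h}$, come from paths whose lengths are congruent modulo $d+2$. The $h$ vectors $b_{a_i}+b_{a_0}$ are independent, and so remain independent on some set $W$ of $h$ coordinates. Since $c_{a_i}=c_{a_0}$ for all $i$, the paths $Q_{a_0},\ldots,Q_{a_h}$ form a $W$-broom.
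\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherent}]
Take $k$ from Lemma~\ref{universal}, and put
\[
k_1=(2m+1)!\,k,\qquad k_2=2\binom{3h+1}{h}k_1,\qquad k_3=(3h+2)!\,k_2.
\]
Below, a set is \emph{large} if it has at least $cn$ vertices, where $c>0$ may change from step to step but depends only on $h$. There are finitely many such constants, and we take $\epsilon$ sufficiently small compared with all of them.

By Lemma~\ref{cover}, some large set has a $k_3$-cover $\mathcal A$. By Lemma~\ref{sort}, we can reduce $\mathcal A$ to $k_2$ members and find large sets with $X_1<_A\cdots<_AX_{3h+2}$ for all $A\in\mathcal A$. Pick $w_i\in X_i$ for $i\in[3h+1]$.

For each $x\in X_{3h+2}$ and $A\in\mathcal A$, fix a broom $\mathcal B(x,A)$ given by Lemma~\ref{broom}. Label it by its set $W$ and by whether it is singular. There are $2\binom{3h+1}{h}$ possible labels. So there is a large set $Y\subseteq X_{3h+2}$ such that, for $x\in Y$, the label of $\mathcal B(x,A)$ depends only on $A$. Reduce $\mathcal A$ to $k_1$ members with the same label. This fixes $W$.

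By Lemma~\ref{sort} again, we can reduce $\mathcal A$ to $k$ members and find large subsets of $Y$ with
\[
Y_1<_A\cdots<_AY_{2m}<_AZ\qquad\text{for all }A\in\mathcal A.
\]
For $j=1,\ldots,m$ in turn, we now choose $u_j\in Y_j$ and $u_{j^*}\in Y_{j^*}$, and also $z_j\in Z$ if $d=1$. First remove from $Y_j$, $Y_{j^*}$ and $Z$ the closed neighbourhoods of the vertices in $W$ and of those chosen for smaller $j$. This removes at most $(h+3m)\epsilon n$ vertices, so each of the three sets retains at least $3\epsilon n$.
\begin{itemize}
\item If $d=0$, let $u_ju_{j^*}$ be any edge between $Y_j$ and $Y_{j^*}$.
\item If $d=1$, Lemma~\ref{race} gives subsets of $Y_{j^*}$ and of $Z$, each of size at least $\epsilon n$, and a subset of $Y_j$ that covers one and is anticomplete to the other. Let $u_{j^*}z_j$ be an edge between the first two subsets, and choose $u_j\in Y_j$ adjacent to exactly one of its ends.
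\end{itemize}

Let $U=\{u_1,\ldots,u_{2m}\}$. By Lemma~\ref{broom}, each $\mathcal B(u_s,A)$ is a $W$-broom attached to $u_s$, and it contains no neighbour of any $z_j$. Delete every vertex other than those of $W$, $U$ and these brooms, and the vertices $z_j$. Conditions (a), (c) and (d) of Lemma~\ref{universal} now hold, and so does (b) if $d=0$.

If $d=1$, eliminate each of the looped vertices $z_j$. This changes only the entries within $\{u_j,u_{j^*}\}$. It makes $u_{j^*}$ unlooped, and turns the $(u_j,u_{j^*})$ entry into $M_{u_ju_{j^*}}+M_{u_jz_j}=1$. So (b) holds in this case as well. By Lemma~\ref{universal}, a reduction of $M$ is $h$-universal, and hence so is $M$.
\end{proof}

With Theorem~\ref{coherent} established, Theorem~\ref{main} follows.

\end{document}
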